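# Effective Spin-Chirality Coupling for a Large Odd Number of Coupled Heisenberg Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tube of $L$ spin-1/2 Heisenberg chains, with $L$ odd and strong rung coupling, reduces to a spin-chirality chain with one dimensionless coupling $\alpha_L$. This coupling has been known exactly for $L=3,5$ and numerically for a few larger $L$. We express it for every odd $L$ as a positive sum over spanning trees on the Bethe roots of one ring. We prove that the Bethe doublets in this formula are the only ground states of the ring for all large $L$, and that $\alpha_L$ lies between two constant multiples of $L\sqrt{\ln L}$.

---

Coupled Heisenberg chains change character when an odd number of them is closed into a tube. Each rung is then a frustrated ring, whose ground states carry a chirality as well as a spin. Subrahmanyam [1] derived the resulting effective Hamiltonian, with couplings found analytically for $L=3,5$ and numerically for $L=7,9$. Bosonization and density matrix renormalization later indicated that this model is gapped and dimerized [2–4].

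Two points remained unsettled. Kawano and Takahashi [3] found that $\alpha_L$ increases up to $L=11$, but judged an analytic calculation of its $L$-dependence too complicated. They also noted that the fourfold degeneracy of the ring had no exact proof. The degeneracy is supported by diagonalization and by the Bethe ansatz [5], but the Perron–Frobenius argument that identifies the Bethe ground state [6] fails on an odd ring.

Below we settle both points for large $L$. The coupling is a form factor of the isotropic chain in zero field. Related form factors have been analysed for the XXZ chain in a field, where the roots fill a bounded interval [7], and for two-spinon states in the thermodynamic limit [8]. Field theory predicts logarithmic corrections at the isotropic point [9]. We derive the logarithm on the lattice, without field-theoretic input.

The Hamiltonian is
$$H=J\sum_{l,n}\vec s_{l,n}\cdot\vec s_{l+1,n}+J'\sum_{l,n}\vec s_{l,n}\cdot\vec s_{l,n+1},\tag{1}$$
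with $J,J'>0$ and $l$ taken modulo $L=2M+1$. Ring energies are given in units of $J$. Projecting each ring onto two doublets of opposite momenta turns the $J'$ term into
$$H_{\rm eff}=\frac{J'}{L}\sum_n\vec S_n\cdot\vec S_{n+1}\left[1+\alpha_L(\chi_n^+\chi_{n+1}^-+\chi_n^-\chi_{n+1}^+)\right].\tag{2}$$

Put $\theta_n(x)=2\arctan(2x/n)$. We shall construct a real solution $\mu_1<\dots<\mu_M$ of
$$L\theta_1(\mu_j)-\sum_k\theta_2(\mu_j-\mu_k)=\pi(2j-M).\tag{3}$$
The sets $\{\mu_j\}$ and $\{-\mu_j\}$ give two Bethe doublets, with momenta $\pm k_L$, where $k_L=\pi M(1-1/L)$. Define
$$K_{jk}=\frac2{1+(\mu_j-\mu_k)^2},\qquad g_j=\frac{\prod_k(\mu_j+\mu_k)}{\prod_{k\ne j}(\mu_j-\mu_k)},\qquad \mathcal G_{jk}=K_{jk}+\delta_{jk}\Big(\frac{L}{\mu_j^2+1/4}-\sum_pK_{jp}\Big).$$
Let $\tau$ be the sum, over all spanning trees on $\{1,\dots,M\}$, of the product of the edge weights $g_jg_kK_{jk}$. Throughout, $c$ and $C$ are positive constants independent of $L$, and $x\asymp y$ means $cy\le x\le Cy$. We prove three statements.

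**(A)** For all sufficiently large odd $L$, the two doublets are the only ground states of the ring. The gap above them is $\delta_L\asymp1/L$.

**(B)** For every odd $L\ge3$, all $g_j$ are positive, and projection onto the two doublets gives Eq. (2) with
$$\alpha_L=\left[4L\cos\frac{\pi}{2L}\;\frac{\tau\sum_jg_j}{\det\mathcal G\,\prod_jg_j^2}\right]^2>0.\tag{4}$$

**(C)** $\alpha_L\asymp L\sqrt{\ln L}$.

We begin with a single ring, which we embed in the family
$$H(\eta)=\cos\gamma\sum_ls_l^zs_{l+1}^z-X_\eta,\qquad X_\eta=\tfrac12\sum_l(e^{i\eta}s_l^+s_{l+1}^-+{\rm h.c.}),\qquad 0\le\gamma\le\pi/2.$$
Suppose there are $q$ down spins, and put $m=L-2q$. The twist $U=\exp(2\pi i\sum_l l\,s_l^-s_l^+/L)$ shifts $\eta$ by $2\pi/L$ and the momentum by $2\pi q/L$. At $\gamma=0$ the physical ring is $H(\pi)$, so it is unitarily equivalent to $H(\pi/L)$.

For $\gamma>0$ take $\theta_n(x)=2\arctan(\tanh\gamma x/\tan(n\gamma/2))$. With $\psi=L\eta$, the Bethe equations are
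$$Z(\lambda_j)=z_j:=\pi(2j-q-1)+\psi,\qquad Z(x)=L\theta_1(x)-\sum_k\theta_2(x-\lambda_k).$$
A real solution gives a translation-invariant eigenvector of energy $\frac L4\cos\gamma-\sum_j(\cos\gamma+\cos\theta_1(\lambda_j))$. Its squared norm is a nonzero multiple of the determinant of the Jacobian $Z'(\lambda_j)\delta_{jk}+\theta_2'(\lambda_j-\lambda_k)$ [10].

Call a solution *regular* if $Z(x)-z_j$ has the sign of $x-\lambda_j$ for all $x$, and $Z'(\lambda_j)>0$. The Jacobian is then positive definite, since $\theta_2'$ has a nonnegative Fourier transform.

Let $q\ge2$ and $m\in\{1,3\}$. At $\gamma=\pi/2$ and $\psi=0$, the free-fermion ground state is a regular solution. In the manner of Ref. [6], we continue it to $\gamma=0$. For $m=1$ we then continue it to $\psi=\pi$, where it solves Eq. (3). Regularity is an open condition, by the implicit function theorem and the continuity of $Z$ in the parameters, which is uniform in $x$. We must show that it survives limits.

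Put $a_n=\theta_n'/2\pi$, $F(x)=\#\{j:\lambda_j<x\}-q/2$ and $w=2\pi F-Z$. Then $Z=L\theta_1-a_2*(Z+w)$. We have $\hat a_n(\omega)=\sinh((p-n)\omega/2)/\sinh(p\omega/2)$ with $p=\pi/\gamma$, and Fourier inversion gives the standard form
$$Z=LZ_0-R*w,\qquad Z_0(x)=2\pi\int_0^x\rho,\qquad\rho(x)=\frac1{2\cosh\pi x}.\tag{5}$$
Here $R=\rho*\tilde a$, where $\tilde a$ is $a_1$ with $p$ replaced by $p-1$. Thus $R$ is nonnegative, even and unimodal. Since $\hat R\le1/(1+e^{|\omega|})$, we have $\int R\le1/2$ and $R(0)\le(\ln2)/\pi$.

Suppose the sign conditions hold at least weakly. Then $w\le\pi-\psi$ to the right of $\lambda_1$, and $w\ge-\pi-\psi$ to the left of $\lambda_q$. On the remaining half-lines, Eq. (5) gives $w\le m\pi/2+R*w$ and $w\ge-m\pi/2+R*w$ respectively. Hence
$$-\max(m\pi,\pi+\psi)\le w\le m\pi.\tag{6}$$

Let $Z(x)=z_j$, and put $\zeta=\pi/2-|Z_0(x)|$. For $x\ge0$ we have $L\zeta=L\pi/2-z_j-R*w(x)$.

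- If $j=q$, then $x>\lambda_1$, so $R*w(x)\le(\pi-\psi)/4+m\pi/4$ and $L\zeta\ge m\pi/4$.
- If $j<q$, Eq. (6) alone gives $L\zeta\ge2\pi$.

The case $x\le0$ is the same, with $j=1$ in place of $j=q$. Now use $Z_0'=\pi\sin\zeta$, the bound $\sin t\ge0.9t$ on $[0,\pi/4]$, and $|R'*w|\le R(0)(\sup w-\inf w)$. We obtain
$$L\zeta\ge m\pi/4,\qquad Z'(x)\ge m\,(0.9\pi^2/4-3\ln2)>0.1.\tag{7}$$
The roots therefore stay bounded, and $Z$ meets each level $z_j$ transversally. A limit of regular solutions is thus regular, and the continuation goes through.

At $\psi=0$ the lowest eigenvalue in each sector is simple, by Perron–Frobenius. The Bethe energy is a continuous eigenvalue that starts as the lowest, so it remains the lowest. From now on $\gamma=0$, and $e_m$ denotes this energy at $\psi=0$.

We next evaluate $e_3-e_1$. Put $e_\infty=1/4-\pi\int\rho a_1$ and $\sigma(x)=\tanh\pi x$. Insert $a_1=\rho+\rho*a_2$ in $e_m=L/4-\pi\sum_j a_1(\lambda_j)$ and use Eq. (5). This gives
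$$L(e_m-Le_\infty)=\frac L2\int\rho'w=-\frac14\int\sigma w\,(Z'+R'*w).$$
The function $w^2$ is continuous, with $(w^2)'=-2wZ'$, and $w(\pm\infty)=\mp m\pi$. This evaluates the first term by parts.

In the second term, restrict $x$ to $[-t,t]$ and symmetrize the part of the convolution with $|y|<t$. The part with $|y|>t$ contributes $m^2\pi^2/2$ to $\int\sigma w\,R'*w$ as $t\to\infty$, because $\int_{x<t<y}R'(x-y)\,dx\,dy=1/4$. Therefore
$$L(e_m-Le_\infty)=\frac{m^2\pi^2}8-\frac18\int\sigma'w^2-\frac18\iint R'(x-y)[\sigma(x)-\sigma(y)]\,w(x)w(y)\,dx\,dy.$$

The kernel of the double integral is integrable. On compact sets and for large $L$, $w$ is a sawtooth function of $Z$, with $Z'\asymp L$ and $Z''=O(L)$. So $w\to0$ and $w^2\to\pi^2/3$ weakly. It follows that
$$\Gamma:=\frac{e_3-e_1}2=\frac{\pi^2+o(1)}{2L}.\tag{8}$$

We claim that the gap $\Delta$ of $H(0)$ in the sector $q=M$ is at least $\Gamma$. The argument uses the quantum Lee–Yang property [11]. Gap bounds have recently been drawn from this property for Hamiltonians in a field [12], and we give a direct proof of the version we need.

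Label basis states by their sets of down spins, and put
$$\Phi(x,y)=\sum_{A,B}\langle A|e^{-\beta H(0)}|B\rangle\,x^Ay^{B^c}.$$
A polynomial is *stable* if it does not vanish when all its variables lie in the upper half-plane. For a single bond, $\Phi$ is proportional to
$$(x_1+y_1)(x_2+y_2)+t(x_1+x_2)(y_1+y_2),\qquad t\ge0.$$
This quadratic form is positive on the positive orthant and has exactly one positive eigenvalue, so it is stable. An operator with a stable symbol preserves stability [13]. By the Trotter formula and Hurwitz's theorem, $\Phi$ is stable.

Let $E_q$ be the lowest energy in sector $q$. Newton's inequalities for $\Phi(t\mathbf 1,\mathbf 1)$ show, as $\beta\to\infty$, that $E_q$ is convex in $q$. Since $E_{M+1}=E_M=e_1$ and $E_{M-1}=e_3$, we have $E_q+\Gamma q\ge E_M+\Gamma M+\Gamma$ for every $q\ne M$.

Fix positive numbers $x_l$, and give the pair $(A,B)$ a probability proportional to $\langle A|e^{-\beta H(0)}|B\rangle e^{-\beta\Gamma|A|}x^Ax^B$. Real stable multiaffine polynomials obey the Rayleigh inequality $\partial_a\Phi\,\partial_b\Phi\ge\Phi\,\partial_a\partial_b\Phi$ at real points [13]. Hence ${\rm Cov}(1_{l\in A},1_{l'\in B})\ge0$ for all $l,l'$. These covariances sum to ${\rm Var}|A|=O(e^{-\beta\Gamma})$. Each is therefore $O(e^{-\beta\Gamma})$, and remains so after conditioning on $|A|=M$.

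Let $\Omega$ be the ground state and $\phi_\nu$ a real orthonormal basis of the first excited level, both written as polynomials in $x$. The conditional covariance for $l=l'$ equals
$$e^{-\beta\Delta}\sum_\nu\big[x_l\partial_l(\phi_\nu/\Omega)\big]^2+o(e^{-\beta\Delta}).$$
The ratio $\phi_\nu/\Omega$ is not constant, so the sum is positive for some $l$ and $x$. This proves $\Delta\ge\Gamma$.

We can now pass to the frustrated ring by a twist argument of Lieb–Schultz–Mattis type. Put $\epsilon=\sin(\pi/2L)$. Free fermions give $\|X_\eta\|\le\|X_0\|=1/(2\epsilon)$, so that $(1-\cos(\pi/L))\|X_\eta\|\le\epsilon$.

For $0\le\eta\le\pi/L$, choose $t\in[0,1]$ with $(1-t)+te^{2\pi i/L}=ve^{i\eta}$. Then $\cos(\pi/L)\le v\le1$, and
$$H(\eta)=(1-t)H(0)+tH(2\pi/L)-(1-v)X_\eta.$$
In the sector $q=M$, the operators $H(0)$ and $H(2\pi/L)$ have ground states $\Omega$ and $U^{\pm1}\Omega$, whose momenta differ. On the orthogonal complement of these two vectors,
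$$H(\eta)\ge e_1+\Gamma-\epsilon.\tag{9}$$
On the other hand, $\langle\Omega|H(\eta)|\Omega\rangle\le e_1+\epsilon$.

By Eq. (8), $\Gamma-2\epsilon=(\pi^2/2-\pi+o(1))/L$, which is positive for large $L$. The lowest zero-momentum level is then simple for all these $\eta$, so it is the Bethe level throughout.

At $\eta=\pi/L$, this Bethe state and its mirror image both have energy at most $e_1+\epsilon$. By Eq. (9), every other level with $S^z=1/2$ lies at least $\Gamma-2\epsilon$ higher. Bethe states are highest-weight vectors, and every multiplet has a member with $S^z=1/2$. So the ground space consists of exactly the two doublets.

For the upper bound on the gap, the same trial-state argument gives a level with $S^z=3/2$ of energy at most $e_3+\epsilon$. No level lies below $e_1$, since removing the phases from the hopping can only lower the ground energy. Thus $\Gamma-2\epsilon\le\delta_L\le2\Gamma+\epsilon$, and (A) is proved.

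We turn to the effective Hamiltonian. Let $|\mu\rangle$ and $|\lambda\rangle$ be the two Bethe vectors, where now $\lambda_j=-\mu_{M+1-j}$. Let $f$ be the normalized matrix element of $2s_1^z$ between them. As in Ref. [3], the Wigner–Eckart theorem and translation symmetry project $\vec s_l$ onto
$$\vec S\,\big[1/L+|f|(e^{2ik_Ll}\chi^++{\rm h.c.})\big],$$
for a suitable choice of phases. The sums of $e^{2ik_Ll}$ and $e^{4ik_Ll}$ over $l$ vanish. This gives Eq. (2) with $\alpha_L=L^2|f|^2$.

The two sets of roots interlace. To see this, attach subscripts to $Z$, $F$ and $w$, and put $\xi=F_\lambda-F_\mu$. Then
$$Y:=Z_\mu-Z_\lambda=2\pi\,a_2*\xi=R*(w_\lambda-w_\mu).\tag{10}$$
By Eq. (6), $w_\mu\ge-2\pi$ and $w_\lambda\le2\pi$, so $Y<2\pi$. Since $Z_\lambda(\lambda_j)=z_j-2\pi$, regularity gives $\lambda_j<\mu_j$. Hence $\xi\ge0$ and $Y>0$, which gives $\mu_j<\lambda_{j+1}$. (For $L=3$ there is one root, $\mu_1=1/(2\sqrt3)$, and interlacing is evident.)

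So $\xi$ is the indicator of $\bigcup_j(\lambda_j,\mu_j)$. With $Q_\lambda(u)=\prod_j(u-\lambda_j)$, we have
$$G(u):=\frac{Q_\lambda(u)}{Q_\mu(u)}=1+\sum_j\frac{g_j}{u-\mu_j}=\exp\int\frac{\xi(y)\,dy}{u-y},\qquad g_j>0.\tag{11}$$

To compute $f$ we introduce a small twist, as in Ref. [7]. Replace $z_j$ by $z_j+\varphi$ in the equations for $\mu$. The vector $|\mu(\varphi)\rangle$ is an eigenvector of the translation multiplied by $\exp(\pm i\varphi s_1^-s_1^+)$. Pair this eigenvalue equation with $\langle\lambda|$ and differentiate at $\varphi=0$. Since $|e^{ik_L}-e^{-ik_L}|=2\cos(\pi/2L)$,
$$|f|=4\cos\frac\pi{2L}\;\frac{|\partial_\varphi\langle\lambda|\mu(\varphi)\rangle|}{\langle\mu|\mu\rangle}.\tag{12}$$
Here we used that the two norms are equal, by reflection.

Put $p_\pm(u)=(u\pm i/2)^L$. The transfer-matrix eigenvalue is $\Lambda_\lambda(u)=[p_+(u)Q_\lambda(u-i)+p_-(u)Q_\lambda(u+i)]/Q_\lambda(u)$. The formulas of Slavnov and Gaudin [10] state that, for a solution $\lambda$ and arbitrary $\mu$,
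$$|\langle\lambda|\mu\rangle|=\prod_j|p_-(\lambda_j)|\left|\frac{\det[\partial\Lambda_\lambda(\mu_k)/\partial\lambda_j]}{\det[1/(\mu_k-\lambda_j)]}\right|,$$
and that, for a solution $\mu$,
$$\langle\mu|\mu\rangle=\det\mathcal G\,\prod_k\left|\frac{p_-(\mu_k)p_+(\mu_k)Q_\mu(\mu_k-i)}{Q_\mu'(\mu_k)}\right|.$$

Define $\mathcal OP(u)=p_+(u)P(u-i)+p_-(u)P(u+i)-\Lambda_\lambda(u)P(u)$. Up to sign, Slavnov's ratio is $\det[\mathcal OP_j(\mu_k)]/\det[P_j(\mu_k)]$ with $P_j=Q_\lambda/(u-\lambda_j)$. It does not depend on the basis $P_j$ of polynomials of degree below $M$, so we may take $P_j=Q_\mu/(u-\mu_j)$.

With $\kappa=e^{i\varphi}$, the twisted Bethe equations read $p_-(\mu_k)Q_\mu(\mu_k+i)=-\kappa\,p_+(\mu_k)Q_\mu(\mu_k-i)$. Dividing row $k$ by $p_+(\mu_k)Q_\mu(\mu_k-i)$ leaves the matrix
$$\mathcal M_{kj}=\frac1{\mu_k-\mu_j-i}-\frac\kappa{\mu_k-\mu_j+i}-\delta_{kj}\frac{G(\mu_k-i)-\kappa G(\mu_k+i)}{g_k}.$$
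The prefactors cancel against those of the norm. So the fraction in Eq. (12) equals $|\partial_\varphi\det\mathcal M|/\det\mathcal G$.

By Eq. (11), $\mathcal Mg=(\kappa-1)\mathbf 1$. At $\varphi=0$ we have $\mathcal M=i(K-D)$, where $D$ is diagonal with $D_k=(Kg)_k/g_k$. The matrix ${\rm diag}(g)(D-K){\rm diag}(g)$ is the Laplacian of the complete graph with conductances $g_jg_kK_{jk}$. The matrix-tree theorem, used for other Bethe determinants in Ref. [14], gives
$${\rm adj}(D-K)=\tau\,gg^T\big/\textstyle\prod_jg_j^2.$$
Differentiating $\mathcal Mg=(\kappa-1)\mathbf 1$ gives $g^T(\partial_\varphi\mathcal M)g=i\sum_jg_j$. Hence $|\partial_\varphi\det\mathcal M|=\tau\sum_jg_j/\prod_jg_j^2$, and (B) is proved.

For $L=3$ we have $g_1=1/\sqrt3$, $\tau=1$ and $\mathcal G=9$, so Eq. (4) gives $\alpha_3=4$. For $L=5$ the roots are approximately $-0.0450$ and $0.4369$. Evaluating Eq. (4) by hand gives $7.11$, in agreement with the value $64/9$ of Ref. [3].

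It remains to estimate Eq. (4) for large $L$, and we start with the distribution of the roots. Put
$$\ell=\frac{\ln L}\pi,\qquad d(x)=\ell-|x|,\qquad\varrho(x)=e^{\pi d(x)}.$$
By Eq. (7), $|\mu_j|\le\ell+C$. The kernel $R=\rho*a_1$ and its derivatives are analytic and $O((1+x^2)^{-1})$ for $u=x+iy$ with $|y|\le3/4$. Thus $R*w$ and its derivatives are bounded there. Also
$$|e^{iZ_0(x+iy)}|^2=\frac{\cosh\pi x-\sin\pi y}{\cosh\pi x+\sin\pi y}.$$

Let $\mathfrak a_\mu(u)=p_-(u)Q_\mu(u+i)/(p_+(u)Q_\mu(u-i))=\pm e^{iZ_\mu(u)}$. Fix a large constant $r_0$, and call the region $d(x)\ge r_0$ the *bulk*. By Eq. (5), the bulk lies between the extreme roots, and in it
$$Z'\asymp\varrho,\qquad Z''=O(\varrho),\qquad|\mathfrak a(x+iy)|\le e^{-y\varrho(x)}\quad(0\le y\le\tfrac12).\tag{13}$$
This holds for both $\lambda$ and $\mu$. Within any fixed distance of $\pm\ell$, $Z'$ is bounded, so the number of roots there is bounded.

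In the bulk, $w_\mu+\pi$ and $w_\lambda-\pi$ are mean-zero sawtooth functions of $Z_\mu$ and $Z_\lambda$. Integration by parts shows that their primitives are $O(1/\varrho)$. Equation (10) and the decay of $R$ then give $Y=\pi+O(1/d)$. Since $2\pi\xi=w_\lambda-w_\mu-Y$, we have in the bulk
$$\xi=\tfrac12+O(1/d)+(\text{a function with bounded primitive}).$$

Insert this in Eq. (11). The $O(1/d)$ term contributes $O(1)$ to $\ln|G(x+i)|$, by the Cauchy–Schwarz inequality. So does the last term, by parts. For $|x|\le\ell+C$ we find
$$|G(x+i)|\asymp\bar g(x):=\Big(\frac{1+|x+\ell|}{1+|x-\ell|}\Big)^{1/2},\qquad\sum_jg_j=\int\xi\asymp\ell.\tag{14}$$

The functions $Y$ and $2\pi-Y$ are Poisson integrals of $2\pi\xi$ and $2\pi(1-\xi)$. Harnack's inequality therefore gives $c\le Y\le2\pi-c$ for $|x|\le\ell+C$. Since $\arg G(x+i)=-Y(x)/2$,
$$D_kg_k=-2\,{\rm Im}\,G(\mu_k+i)\asymp\bar g(\mu_k).\tag{15}$$

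Suppose $\mu_k$ lies within a fixed distance of $\pm\ell$. The bounds on $Y$ and $Z'$ keep it at distance at least $c$ from every $\lambda_j$. Taking the residue in Eq. (11) then gives
$$g_k\asymp\bar g(\mu_k),\qquad D_k\asymp1.\tag{16}$$

In the bulk we need $D_k$ more precisely. Evaluating $\Lambda_\lambda$ and $\Lambda_\mu$ at $\mu_k$ gives $D_k=-Z_\mu'(\mu_k)\Lambda_\lambda(\mu_k)/\Lambda_\mu(\mu_k)$. Because $\Lambda_\lambda(u)=-\Lambda_\mu(-u)$, this is
$$D_k=Z_\mu'(\mu_k)\,e^{h(\mu_k)},\qquad h(u)=\ln\frac{\Lambda_\mu(-u)}{\Lambda_\mu(u)}.$$

Choose $b_0\in[\ell-r_0-1,\ell-r_0]$ at distance at least $c$ from all $\pm\mu_j$. We have $\Lambda_\mu=p_+Q_\mu(u-i)(1+\mathfrak a_\mu)/Q_\mu(u)$. By Eq. (13) and regularity, it has no zeros in the rectangle $|x|\le b_0$, $|y|\le1/2$. Thus $h$ is analytic and odd there, and real on the real axis.

On the upper side, $|\Lambda_\mu(x+i/2)|=|x+i|^L|1+\mathfrak a_\mu|$. So ${\rm Re}\,h=O(e^{-\varrho/2})$ on the horizontal sides. On the upper halves of the vertical sides,
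$$|e^h|=\Big|\frac{G(u-i)}{G(u)}\Big|\,\Big|\frac{1+\mathfrak a_\lambda}{1+\mathfrak a_\mu}\Big|\asymp1,$$
by Eqs. (11) and (13) and the choice of $b_0$. The lower halves follow by conjugation. Compare ${\rm Re}\,h$ with the harmonic function $Ce^{-2\ell}\cosh2x\cos2y$, and then apply interior estimates. This gives
$$|h|+|h'|\le Ce^{-2d(x)}\qquad\text{for }d(x)\ge r_0+2,\ |y|\le1/4.\tag{17}$$

Take a second large constant $r$. Choose $b\in[\ell-r-1,\ell-r]$ with $Z_\mu(b)\equiv\pi M+\pi/2$ modulo $2\pi$. The same congruence holds for $Z_\mu(-b)=Y(b)-Z_\mu(b)$, up to $O(1/r)$. Put $I=[-b,b]$, and let $\mathcal E_-$ and $\mathcal E_+$ be the sets of roots $\mu_k$ to its left and right. Both sets are nonempty and of bounded size.

Since $h$ is odd, $2\sum_{\mu_k\in I}h(\mu_k)=\sum_{\mu_k\in I}h(\mu_k)-\sum_{\lambda_k\in I}h(\lambda_k)$. By interlacing and Eq. (17), this is bounded. Therefore
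$$\prod_{\mu_k\in I}D_k\asymp\prod_{\mu_k\in I}Z_\mu'(\mu_k).\tag{18}$$

We now replace the roots in $I$ by a continuum. Let $\mathcal C$ be the boundary of the rectangle $I\times[-\frac14,\frac14]$. The function $\mathfrak a_\mu/(1+\mathfrak a_\mu)$ has residue $1/(iZ_\mu'(\mu_k))$ at $\mu_k$. By Eq. (13) and the choice of $b$, it is $O(e^{-|y|\varrho})$ on the upper half of $\mathcal C$ and $1+O(e^{-|y|\varrho})$ on the lower half. So any function $\phi$ analytic on the rectangle, with values in a normed space, satisfies
$$\Big\|\sum_{\mu_k\in I}\frac{2\pi\phi(\mu_k)}{Z_\mu'(\mu_k)}-\int_I\phi\Big\|\le C\int_{\mathcal C}\|\phi(u)\|\,e^{-|y|\varrho(x)}|du|,\tag{19}$$
with $C$ independent of $r$.

In $L^2(\mathbb R)$ put $v_u=a_1(\cdot-u)$, so that $2\pi\langle v_{\mu_j},v_{\mu_k}\rangle=K_{jk}$. Define
$$\mathcal B=\int_I|v_x\rangle\langle v_x|\,dx,\qquad\mathcal B'=\sum_{\mu_k\in I}\frac{2\pi}{D_k}|v_{\mu_k}\rangle\langle v_{\mu_k}|.$$
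Then $\det(D-K)_I=\det(1-\mathcal B')\prod_{\mu_k\in I}D_k$, where the subscript $I$ restricts the matrix to the roots in $I$.

The operator $1-\mathcal B$ is nearly singular, so the comparison must be made relative to it. For $\Psi\in L^2$ and $P=a_1*\Psi$,
$$\langle\Psi,(1-\mathcal B)\Psi\rangle=\int(e^{|\omega|}-1)|\hat P|^2\frac{d\omega}{2\pi}+\int_{I^c}|P|^2.$$
For $|y|\le1/4$ and real $t$, Cauchy–Schwarz bounds $|P(u)-P(t)|^2$ by $C(1+|u-t|)$ times the first term. Average $t$ over the nearest unit interval outside $I$. This gives
$$\|(1-\mathcal B)^{-1/2}v_u\|^2\le C(1+b-|x|).$$

Apply Eq. (19) to $e^{-h(u)}|v_u\rangle\langle v_{\bar u}|$ and use Eq. (17). The trace norm of $(1-\mathcal B)^{-1/2}(\mathcal B'-\mathcal B)(1-\mathcal B)^{-1/2}$ is then $O(e^{-2r})$. Fix $r$ so that it is below $1/2$.

The same argument applies to $\mathcal G={\rm diag}(Z_\mu')+K$, with $h=0$ and $(1+\mathcal B)^{-1}\le1$. Put $\mathcal D_\pm=\det(1\pm\mathcal B)$. We have shown that
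$$\det(D-K)_I\asymp\mathcal D_-\prod_{\mu_k\in I}D_k,\qquad\det\mathcal G_I\asymp\mathcal D_+\prod_{\mu_k\in I}Z_\mu'(\mu_k).\tag{20}$$

We next restore the edge roots $\mathcal E=\mathcal E_-\cup\mathcal E_+$. By Eq. (7), $\mathcal G\ge0.1$. Its Schur complement on $\mathcal E$ therefore lies between $0.1$ and $C$, and $\det\mathcal G\asymp\det\mathcal G_I$.

For the tree sum, eliminating the vertices in $I$ gives
$$\tau=\tau_{\mathcal E}\,\det(D-K)_I\prod_{\mu_k\in I}g_k^2,$$
where $\tau_{\mathcal E}$ is the tree sum of the reduced network on $\mathcal E$. Its conductances are at least $g_jg_kK_{jk}$, and its weighted degrees are at most $D_kg_k^2$. By Eq. (16), $g_k^2\asymp1/\ell$ on $\mathcal E_-$ and $g_k^2\asymp\ell$ on $\mathcal E_+$. Hadamard's inequality gives $\tau_{\mathcal E}\le Cg_M^{-2}\prod_{\mathcal E}g_k^2$.

For the reverse bound, keep only the trees with exactly one edge between $\mathcal E_-$ and $\mathcal E_+$. The total conductance of such edges is the effective conductance between these two sets in the original network. It suffices to show that this is at least $c/\ell$.

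Divide $I$ into intervals whose lengths $\asymp2^j$ double from each end towards the middle. Equations (13), (15) and (17) show that the sum of the $g_k$ over such an interval is at least $c\,2^j(2^j/\ell)^{1/2}$. Treat $\mathcal E_\pm$ as the first and last groups, with $j=0$.

Send a unit current through the groups in order. Between consecutive groups with sums $\Sigma$ and $\Sigma'$, let the edge $kk'$ carry the current $g_kg_{k'}/(\Sigma\Sigma')$. Since $K_{kk'}\ge c4^{-j}$, this step dissipates at most $C4^j/(\Sigma\Sigma')\le C\ell2^{-j}$. The total is $O(\ell)$, and Thomson's principle gives the required conductance.

Hence $\tau_{\mathcal E}\asymp g_M^{-2}\prod_{\mathcal E}g_k^2$. We also have $\sum_jg_j\asymp\ell\asymp g_M^2$. Equations (4), (18) and (20) now reduce to
$$|f|\asymp\mathcal D_-/\mathcal D_+.\tag{21}$$

The last step is to evaluate this ratio, for which we use Kac's method [15]. The $\mathcal D_\pm$ are the Fredholm determinants of $1\pm a_2$ on an interval of length $T=2b$, and $a_2(x)=1/(\pi(1+x^2))$ is the Cauchy density. Let $S_0,\dots,S_n$ be a Cauchy random walk conditioned on $S_0=S_n=0$, and let $W_n=\max S_k-\min S_k$. The $n$-step density at the origin is $1/(\pi n)$, so ${\rm tr}\,\mathcal B^n=\mathbb E(T-W_n)_+/(\pi n)$. Thus
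$$\ln\frac{\mathcal D_-}{\mathcal D_+}=-\frac{\pi T}4+\frac2\pi\sum_{n\ {\rm odd}}\frac{\mathbb E\min(T,W_n)}{n^2}.$$

For exchangeable increments, $\mathbb E\max_kS_k=\sum_k\mathbb E(S_k)_+/k$ [15]. Direct integration gives $\mathbb E(S_k)_+=k(n-k)\ln(k/(n-k))/(\pi(2k-n))$. Symmetrizing under $k\to n-k$,
$$\mathbb EW_n=\frac n\pi\sum_{k=1}^{n-1}\frac{\ln(k/(n-k))}{2k-n}=\frac{\pi n}4+O(\ln(n+1)),$$
since $\int_0^1\ln(t/(1-t))\,dt/(2t-1)=\pi^2/4$.

For the tail, stop the walk when it first exceeds $x$. By Lévy's inequality, the free walk does so with probability at most $2n/(\pi x)$. The density for returning to zero afterwards is at most $n/(\pi x^2)$. Hence $\mathbb P(W_n>x)\le Cn^3/x^3$ and $\mathbb E(W_n-T)_+\le Cn^3/T^2$.

Replacing $\min(T,W_n)$ by $W_n$ for $n\le T$ therefore costs $O(1)$. The terms with $n>T$ also sum to $O(1)$. We obtain
$$\ln(\mathcal D_-/\mathcal D_+)=-\pi T/4+\tfrac14\ln T+O(1).$$
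Since $T=(2/\pi)\ln L+O(1)$, Eq. (21) gives $|f|\asymp L^{-1/2}(\ln L)^{1/4}$ for large $L$. As $\alpha_L=L^2|f|^2$ is positive for every $L$, this proves (C).

We can now read off how the effective model depends on the number of chains. In the notation of Ref. [1], the bond term is $K_L\,\vec S\cdot\vec S'\,(b_L+\chi^x\chi'^x+\chi^y\chi'^y)$, with $K_L=2J'\alpha_L/L$ and $b_L=1/(2\alpha_L)$. Their behaviour is collected in Table 1. The constant $b_L$ tends to zero, so $H_{\rm eff}/K_L$ tends, bond by bond, to the pure product of a Heisenberg and an XY interaction.

The first-order binding energy of two rings is $3J'(1+\alpha_L)/(4L)\asymp J'\sqrt{\ln L}$. It is small compared with the ring gap exactly when $J'\ll J/(L\sqrt{\ln L})$. This is more restrictive, by a factor $\sqrt{\ln L}$, than comparing $J'$ itself with the gap.

To conclude, the spin-chirality coupling is given by the tree sum (4) and grows as $L\sqrt{\ln L}$, and the fourfold degeneracy behind the effective Hamiltonian holds for all large odd $L$. We have not computed the threshold in (A). For any particular $L\ge7$, the proof establishes the degeneracy once the single inequality $e_3-e_1>4\sin(\pi/2L)$ is checked. The field-theoretic amplitude of Ref. [9] suggests $\alpha_L/(L\sqrt{\ln L})\to\sqrt{2/\pi}$, which we have not proved. Nor do we prove the dimerization of $H_{\rm eff}$.

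**References**

[1] V. Subrahmanyam, Phys. Rev. B **50**, 16109 (1994).

[2] H. J. Schulz, cond-mat/9605075.

[3] K. Kawano and M. Takahashi, J. Phys. Soc. Jpn. **66**, 4001 (1997).

[4] A. Lüscher, R. M. Noack, G. Misguich, V. N. Kotov and F. Mila, Phys. Rev. B **70**, 060405 (2004); T. Sakai *et al.*, arXiv:1007.5102.

[5] K. Bärwinkel, H.-J. Schmidt and J. Schnack, cond-mat/9910426; K. Bärwinkel, P. Hage, H.-J. Schmidt and J. Schnack, cond-mat/0303386; N. Read and H. Saleur, arXiv:2606.07041.

[6] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 (1966).

[7] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, arXiv:0903.2916.

[8] N. Kitanine and G. Kulkarni, arXiv:1903.09058.

[9] I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, J. Phys. A **22**, 511 (1989); I. Affleck, J. Phys. A **31**, 4573 (1998).

[10] V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982); N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989).

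[11] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[12] C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401.

[13] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009); P. Brändén, Adv. Math. **216**, 302 (2007).

[14] I. Kostov, D. Serban and D.-L. Vu, arXiv:1805.02591; D.-L. Vu and T. Yoshimura, arXiv:1809.03197.

[15] M. Kac, Duke Math. J. **21**, 501 (1954).

| $L$ | $\delta_L$ | $\alpha_L$ | $b_L$ | $K_L/J'$ |
|---|---|---|---|---|
| 3 | $3/2$ | $4$ | $1/8$ | $8/3$ |
| 5 | $1.118$ | $64/9$ | $9/128$ | $128/45$ |
| large | $\asymp1/L$ | $\asymp L\sqrt{\ln L}$ | $\asymp1/(L\sqrt{\ln L})$ | $\asymp\sqrt{\ln L}$ |

**Table 1:** The ring gap, in units of $J$, and the couplings of the effective Hamiltonian. The first two rows follow from Refs. [1, 3]. The last row is proved here.
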